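# Multilevel Polynomial Codes: the Optimal Design for Coded Multilinear Computation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Polynomial codes and their descendants protect a distributed computation from stragglers by giving each worker evaluations of polynomials built from the data. For computations of general degree, their optimality has been known only within classes of linear strategies. We determine the exact tradeoff between storage and recovery threshold for every multilinear computation that aggregates a large dataset, with or without privacy, when many workers are available. Encoders, workers and decoders may compute arbitrary functions, and each worker may return any sublinear amount of data. The optimum has a single-letter description and is attained by a *multilevel polynomial code*. As a consequence, the threshold of Lagrange coding is optimal among all codes when the multilinear map is semistable, and can be beaten by a constant factor when it is not. We also determine the optimum recovery threshold of distributed convolution, previously known within a factor of 2.

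## I. Introduction

In coded computing, a master distributes redundant tasks so that the answers of any $K$ workers determine the result. The smallest such $K$ is the *recovery threshold*. Yu, Maddah-Ali and Avestimehr [1] introduced polynomial codes for matrix multiplication and proved them optimal against arbitrary encoders and decoders. A cut-set bound suffices there, because every coefficient of the interpolated polynomial is part of the output.

Many later applications aggregate a large dataset into a small answer, and the cut-set bound no longer matches. We study the general multilinear task of this kind. There are $d$ sources, each holding $s$ records, and the master wants

$$\Phi(A_1,\dots,A_d)=\sum_{i=1}^{s}\varphi(A_{1,i},\dots,A_{d,i}) \tag{1}$$

for a multilinear map $\varphi$. Products of tall matrices, higher-order correlations, and sums of convolutions or of matrix chains all have this form. Each source is encoded separately, as in [1], and each worker stores a fraction of every source.

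> For a given map $\varphi$ and given storage, what is the smallest recovery threshold of any strategy? When does a polynomial code attain it?

Two schemes are the main points of comparison. Suppose each worker stores a $1/k$ fraction of every source. For matrix multiplication, MatDot codes [2] and entangled polynomial codes [3] have threshold $2k-1$. In [3] this is proved optimal among linear codes and within a factor of 2 of the general optimum. For degree $d$, Lagrange coding [4], which is closely related to packed secret sharing [5], has threshold

$$d(k+T-1)+1$$

while hiding the data from any $T$ workers. The converse in [4] assumes that each worker evaluates the given function on a linear combination of data blocks. For unrestricted strategies, the cut-set bound gives $K\ge k+T$, and the argument of Barkol, Ishai and Weinreb [6] gives $K>dT$. For large $k$, these bounds leave a gap of a factor $d$.

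We close this gap for every $\varphi$.

> The optimal strategy chooses a basis for each source and gives each basis direction its own polynomial degree. The resulting *multilevel polynomial codes* attain the entire storage–threshold region. A single degree per source is optimal at all storage levels exactly when $\varphi$ is semistable.

The main work is the converse. We split the workers into $d$ groups and fix what group $j$ stores about source $j$. The answers then form a communication protocol in which each group is blind to one source. This forces $\Phi$ to nearly vanish on certain subspaces, although the encoders need not be linear. An echelon form turns these subspaces into a choice of degrees for almost every record, and an entropy inequality shows that the workers have paid for those degrees in storage.

The hypothesis of sublinear download is necessary. We illustrate this with the convolution problem of [1], where answers are as large as the stored data. There we show that the optimum threshold is $\max\{m,n\}+1$, whereas linear codes need $m+n-1$.

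Two regimes remain open. We do not treat systems with fewer than $dK$ workers. We also do not determine the optimum when each answer must be smaller than the output, as in the general block partitions of [3], where bilinear complexity enters.

## II. System Model, Problem Formulation, and Main Result

Let $d\ge2$, and let $\varphi:V_1\times\dots\times V_d\to V_0$ be a multilinear map over $\mathbb F_q$, with $n_j=\dim V_j\ge1$. We assume that $\varphi$ is *concise*: no nonzero vector in any $V_j$, $j\geq 1$, makes $\varphi$ vanish identically. Directions with that property can simply be discarded. Source $j$ holds $A_j\in V_j^s$. Logarithms and entropies are in base $q$.

### A. Problem Formulation

A *computation strategy* for $N$ workers has two parts.

- Source $j$ gives worker $w$ a share $\tilde A_{j,w}$. The shares are arbitrary functions of $A_j$ and of private randomness, independent across sources. Each takes at most $q^{\mu_jn_js}$ values. We call $\mu=(\mu_1,\dots,\mu_d)$ the *storage*.
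- Each worker returns an arbitrary function of its $d$ shares, taking at most $q^\delta$ values. We call $\delta\ge1$ the *download*.

For a set $S$ of workers, write $\tilde A_{j,S}=(\tilde A_{j,w})_{w\in S}$. The strategy is *$K$-recoverable* if the answers of any $K$ workers always determine (1). It is *$T$-private* if the distribution of $\tilde A_{j,S}$ does not depend on $A_j$ whenever $|S|\le T$. The case $T=0$ imposes no privacy. Recoverability requires $K>T$, which we assume throughout.

**Definition 1.** Fix $\varphi$, $N$ and $T$. The storage $\mu$ is *achievable at threshold $K$* if there is a sequence of $T$-private, $K$-recoverable strategies with $s\to\infty$, storage at most $\mu+o(1)$, and download $o(s)$. The *optimum recovery threshold* $K^*(\mu)$ is the least such $K$.

### B. Main Result

**Definition 2.** A *level assignment* consists of a basis $\mathcal B_j$ of each $V_j$, $1\le j\le d$, and an integer $\ell(e)\ge1$ for each basis vector $e$. It is *admissible* if, for all $e_j\in\mathcal B_j$,

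$$\varphi(e_1,\dots,e_d)\ne0\quad\Longrightarrow\quad\sum_{j=1}^d\bigl(\ell(e_j)+T-1\bigr)\le K-1. \tag{2}$$

Its *cost* is the vector with coordinates $\frac1{n_j}\sum_{e\in\mathcal B_j}1/\ell(e)$. Let $\mathcal R_{K,T}(\varphi)$ be the set of vectors that are coordinatewise at least some convex combination of admissible costs.

By conciseness, admissible levels are at most $K$. Hence $\mathcal R_{K,T}(\varphi)$ is a closed polyhedron, possibly empty, defined by a single copy of $\varphi$.

**Theorem 1.** *Let $N\ge dK$ and $q\ge N+K$. Then $\mu$ is achievable at threshold $K$ if and only if $\mu\in\mathcal R_{K,T}(\varphi)$. Every point of the region is achieved by a linear code with download $Kn_0$. The converse holds over every finite field.*

Call $\varphi$ *semistable* if it has the following property. For all bases $\mathcal B_j$ and all real weights $\omega(e)$ that sum to zero on each basis, some t-uple $(e_1,\dots,e_d)$ with $\varphi(e_1,\dots,e_d)\neq0$ has $\sum_j\omega(e_j)\ge0$. This is the Hilbert–Mumford condition of invariant theory [7].

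**Theorem 2.** *Let $k_1,\dots,k_d$ be positive integers, let $\mu_j=1/k_j$, and put*

$$K_{\rm poly}=\sum_{j=1}^d(k_j+T-1)+1.$$

*Assume $N\ge dK_{\rm poly}$ and $q\ge N+K_{\rm poly}$.*

1. *If $\varphi$ is semistable, then $K^*(\mu)=K_{\rm poly}$.*
2. *There are $c>0$ and $k_0$, depending only on $d$, $T$ and $n_1,\dots,n_d$, such that if $\varphi$ is not semistable and all $k_j=k\ge k_0$, then $K^*(\mu)\le(d-c)k$.*

*Remark 1.* Products of scalars, outer products, convolutions and iterated matrix products are semistable (Appendix B). For these maps, no non-linear encoding, extra worker computation or sublinear extra download saves even one worker.

*Remark 2.* The map $x'yz+xy'z+xyz'$ is not semistable. For $T=0$ its optimum threshold is $(\frac32+\sqrt2)k+O(1)$, compared with $3k-2$ for Lagrange coding (Appendix B). This is consistent with [4], where all coordinates of a record are encoded alike.

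*Remark 3.* The converse has an explicit form that is uniform in the field. Every strategy satisfies $\mu+\eta\mathbf 1\in\mathcal R_{K,T}(\varphi)$, where

$$\eta=C\,(\delta^{d-1}/s)^{1/(3d-1)},$$

provided $\eta<1$. Here $C$ depends only on $d$, $K$ and $n_0$. This form has an elementary proof. Only the extension to all $\delta=o(s)$ uses the polynomial Freiman–Ruzsa theorem.

*Remark 4.* The condition $\delta=o(s)$ cannot be relaxed to $\delta=O(s)$. With linear download the workers can forward their shares, and $\max_jk_j+T$ answers suffice.

## III. Multilevel Polynomial Code and Its Optimality

We first describe the code, then prove the converse, and finally deduce Theorem 2.

### A. Motivating Example

Let the records of three sources be pairs $(x,x')$, $(y,y')$ and $(z,z')$, and let $\varphi=x'yz+xy'z+xyz'$. Take $T=0$ and $K=5$.

Pack the unprimed coordinates two at a time into linear polynomials. Pack the primed coordinates three at a time into quadratic polynomials. Each term of $\varphi$ has exactly one primed factor, so every product has degree at most 4 and five evaluations determine it. A worker stores $s/2+s/3$ of the $2s$ symbols of each source, a fraction $5/12$.

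With one packing length $k_j$ per source, we would need $k_1+k_2+k_3\le7$. The average storage fraction would then be at least $3/7>5/12$.

Blocks of different lengths overlap irregularly. The general construction handles this by attaching an interpolation point to each record, shared by all sources and coordinates.

### B. General Multilevel Polynomial Code

Choose distinct field elements $\alpha_1,\dots,\alpha_N,\beta_0,\dots,\beta_{K-1}$, and attach the point $\beta_{i\bmod K}$ to record $i$. Fix an admissible level assignment.

For each source $j$ and each $e\in\mathcal B_j$, cut the records into consecutive blocks of length $\ell(e)$, the last possibly shorter. Since $\ell(e)\le K$, the points within a block are distinct. For each block, take the lowest-degree polynomial interpolating the $e$-coordinates of its records at their points. Add the vanishing polynomial of these points, multiplied by an independent uniform polynomial of degree less than $T$. The result has degree at most $\ell(e)+T-1$, and worker $w$ stores its value at $\alpha_w$.

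Any $T$ of these values are independent and uniform, so the code is $T$-private. Its storage is the cost of the assignment plus $O(1/s)$.

Let $p_{j,i}(z)$ be the $V_j$-valued polynomial whose $e$-coordinate is the polynomial of the block containing $i$. Then $p_{j,i}(\beta_{i\bmod K})=A_{j,i}$. Worker $w$ returns the values at $\alpha_w$ of

$$R_\rho(z)=\sum_{i\equiv\rho\ (\mathrm{mod}\ K)}\varphi\bigl(p_{1,i}(z),\dots,p_{d,i}(z)\bigr),\qquad 0\le\rho<K.$$

By (2), each $R_\rho$ has degree at most $K-1$. From any $K$ answers the master interpolates them and outputs $\sum_\rho R_\rho(\beta_\rho)=\Phi$.

For a convex combination of costs, split the records into consecutive segments and use one assignment on each. The same formula for $R_\rho$ applies. This proves the achievability part of Theorem 1.

### C. Optimality of Multilevel Polynomial Code

Fix a $T$-private, $K$-recoverable strategy with $N\ge dK$. Take the inputs independent and uniform, and put $D_j=n_js$. Fix disjoint pools $\mathcal P_1,\dots,\mathcal P_d$ of $K$ workers each, and a parameter $0<\lambda<1$. A *component* of $\Phi$ is one of its $n_0$ coordinates in a fixed basis of $V_0$.

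The *analytic rank* of a multilinear form $\Psi$ on $L_1\times\dots\times L_d$ is

$$\operatorname{ark}\Psi=-\log\Pr\bigl[\Psi(\cdot,y_2,\dots,y_d)\text{ vanishes on }L_1\bigr],$$

where the $y_j\in L_j$ are independent and uniform. It is unchanged when $\Psi$ is pulled back along surjective linear maps. We use Lovett's theorem [8] that $\operatorname{ark}(\Psi+\Psi')\le\operatorname{ark}\Psi+\operatorname{ark}\Psi'$.

**Step 1: Associating subspaces with non-linear shares.** A random vector $X$ is *spread in* a subspace $L$ if it takes values in one coset of $L$, and each affine subspace of codimension $\kappa$ in that coset has probability at most $q^{-\lambda\kappa}$. The next lemma is an affine version of the density-restoring partitions of [9].

**Lemma 1.** *The support of any random vector $X\in\mathbb F_q^D$ can be partitioned so that $X$, conditioned on any piece, is spread in some subspace. The index of the piece has entropy at most $\lambda D+2$.*

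*Proof.* Let $\Omega$ be the part of the support not yet assigned. Choose an affine subspace $E$ maximizing $\Pr[X\in E\cap\Omega]\,q^{-\lambda\dim E}$, make $E\cap\Omega$ a piece, and repeat. Comparing $E$ with its affine subspaces shows that the conditioned vector is spread.

Let $p_t$ be the probability of piece $t$, and put $r_t=\sum_{u\ge t}p_u$. Comparing $E$ with the whole space gives $p_t\ge r_tq^{-\lambda D}$. The entropy is therefore at most

$$\lambda D+\sum_tp_t\log\frac1{r_t}\le\lambda D+\int_0^1\log\frac1x\,dx\le\lambda D+2.\qquad\blacksquare$$

If $X$ is uniform on $\mathbb F_q^D$, this procedure produces one piece, with subspace $\mathbb F_q^D$.

For each $j$, each $S\subseteq\mathcal P_j$ and each value of $\tilde A_{j,S}$, apply Lemma 1 to the conditional distribution of $A_j$. A *cell* of $(j,S)$ is an event specifying the value of $\tilde A_{j,S}$ and the piece. Its *hull* is the subspace in which $A_j$ is then spread.

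**Lemma 2.** *Let $X_2,\dots,X_d$ be independent, with $X_j$ spread in $L_j$. Let $\Gamma$ be a vector-valued map that is affine in each of its $d-1$ arguments, and let $\Gamma^\circ$ be its part that is linear in all of them. For independent uniform $y_j\in L_j$,*

$$\Pr[\Gamma(X_2,\dots,X_d)=0]\le\Pr[\Gamma^\circ(y_2,\dots,y_d)=0]^{\lambda^{d-1}}.$$

*Proof.* Fix all arguments except $X_2$, and let $\Gamma'$ be the linear part of $\Gamma$ in that argument. The zero set in the coset of $L_2$ is either empty or a coset of the kernel of $\Gamma'|_{L_2}$. Its probability is thus at most $\Pr_{y_2}[\Gamma'=0]^\lambda$. Averaging and using the concavity of $x^\lambda$ gives

$$\Pr[\Gamma(X_2,\dots,X_d)=0]\le\Pr[\Gamma'(y_2,X_3,\dots,X_d)=0]^\lambda.$$

The map $\Gamma'$ is still affine in each remaining argument. Repeat for $X_3,\dots,X_d$. $\blacksquare$

**Step 2: Short answers force low rank.** Splitting the servers into $d$ groups follows [6]. The grid count below is in the style of simultaneous-message lower bounds [10].

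**Lemma 3.** *Let $S_j\subseteq\mathcal P_j$ satisfy $\sum_j|S_j|\ge K$, and let $L_j$ be any hull of $(j,S_j)$. Every component of $\Phi$, restricted to $L_1\times\dots\times L_d$, has analytic rank at most*

$$r=(2K\delta/\lambda^2)^{d-1}.$$

*Proof.* Let $\Psi$ be the component and $r'$ the analytic rank of its restriction. Condition each source on its cell; the sources remain independent. Select $K$ workers in $\bigcup_jS_j$. A worker in $S_j$ now has a constant share of source $j$, so its answer depends only on the other sources.

Put $J=\lfloor K\delta/\lambda\rfloor+1$. For each $j\ge2$, draw $J$ independent samples of source $j$ together with its shares, and call the sampled inputs $X_{j,1},\dots,X_{j,J}$. For $u=(u_2,\dots,u_d)\in\{1,\dots,J\}^{d-1}$, define the linear functional

$$\xi_u=\Psi(\cdot,X_{2,u_2},\dots,X_{d,u_d}).$$

We claim that the $\xi_u$ are linearly dependent on $L_1$ for every outcome of the samples. Fix an outcome, draw source 1 once, and run the strategy on all $J^{d-1}$ combinations. The answers of workers in $S_1$ are already fixed. The answer of a worker in $S_j$, $j\ge2$, does not depend on $u_j$, so this worker contributes only $J^{d-2}$ answers. Together the answers determine $(\xi_u(A_1))_u$, which therefore takes at most $q^{K\delta J^{d-2}}$ values.

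If the $\xi_u$ were independent on $L_1$, each value would have probability at most $q^{-\lambda J^{d-1}}$. Since $\lambda J>K\delta$, these probabilities would sum to less than 1. This proves the claim.

Now fix a nonzero array $(c_u)$ and an index $u^*$ with $c_{u^*}\ne0$. Condition on all samples except $X_{2,u_2^*},\dots,X_{d,u_d^*}$. The functional $\sum_uc_u\xi_u|_{L_1}$ is affine in each remaining sample, and its fully linear part is $c_{u^*}\Psi$. By Lemma 2 it vanishes with probability at most $q^{-\lambda^{d-1}r'}$. The claim and a union bound over arrays give

$$1\le q^{J^{d-1}}q^{-\lambda^{d-1}r'}.$$

Hence $r'\le(J/\lambda)^{d-1}\le r$. $\blacksquare$

The remaining steps use $r$ only as an upper bound on these analytic ranks.

**Step 3: One chain of subspaces per source.** Different cells may have different hulls. For each $(j,S)$, start with $U_{j,S}=0$, and add a hull of $(j,S)$ whenever this increases the dimension by more than $\lambda D_j$. At most $1/\lambda$ hulls are added. At the end, every hull has dimension at most $\lambda D_j$ modulo $U_{j,S}$. For $0\le a\le K$, define

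$$U_j^a=\sum_{S\subseteq\mathcal P_j,\ |S|\ge a}U_{j,S}.$$

These subspaces decrease with $a$. By privacy, $A_j$ is uniform given any $T$ shares, so $U_j^a=V_j^s$ for $a\le T$.

Given its cell, $A_j$ has entropy at most $\lambda D_j$ modulo $U_{j,S}$. Adding the entropy of the piece from Lemma 1, we obtain

$$H\bigl(A_j\bmod U_j^a\mid\tilde A_{j,S}\bigr)\le2\lambda D_j+2\qquad(S\subseteq\mathcal P_j,\ |S|=a). \tag{3}$$

Each $U_j^a$ is a sum of at most $2^K/\lambda$ hulls. Pull a component $\Psi$ back to the direct sums of these hulls and expand it multilinearly. Lemma 3 and subadditivity give

$$\operatorname{ark}\Bigl(\Psi\big|_{U_1^{a_1}\times\dots\times U_d^{a_d}}\Bigr)\le(2^K/\lambda)^d\,r\qquad\text{whenever }\sum_ja_j\ge K. \tag{4}$$

**Step 4: One level assignment per record.** We pass to echelon form, as is done for slice rank in [11]. For $1\le i\le s$, define subspaces of the $V_j$ by

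$$F_{1,i}^a=\{x_i:x\in U_1^a,\ x_{i+1}=\dots=x_s=0\},$$

$$F_{j,i}^a=\{x_i:x\in U_j^a,\ x_1=\dots=x_{i-1}=0\}\qquad(j\ge2).$$

Source 1 uses the opposite order from the others. These subspaces decrease with $a$, equal $V_j$ for $a\le T$, and satisfy

$$\sum_i\dim F_{j,i}^a=\dim U_j^a. \tag{5}$$

Put $c_d=\inf_{q\ge2}\bigl[-\log_q\bigl(1-(1-1/q)^{d-1}\bigr)\bigr]$. This is positive, because each term is positive and the terms tend to 1.

**Lemma 4.** *Fix $a_1,\dots,a_d$ and a component $\Psi$. Let $I$ be the set of records $i$ for which the corresponding component of $\varphi$ is nonzero on $\prod_jF_{j,i}^{a_j}$. Then $\Psi$ has analytic rank at least $c_d|I|$ on $\prod_jU_j^{a_j}$.*

*Proof.* For each $i\in I$, choose $v_{j,i}\in U_j^{a_j}$ whose $i$th entries give a nonzero value of that component. We may take $v_{1,i}$ supported on positions at most $i$, and the other $v_{j,i}$ supported on positions at least $i$.

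For $j\ge2$, write a uniform element of $U_j^{a_j}$ as $y_j=y_j'+\sum_{i\in I}t_{j,i}v_{j,i}$, with $y_j'\in U_j^{a_j}$ and all scalars $t_{j,i}$ independent and uniform. Condition on the $y_j'$, and reveal the scalars in increasing order of $i$.

The value $\Psi(v_{1,i},y_2,\dots,y_d)$ does not involve any $t_{j,i'}$ with $i'>i$. It is affine in each of $t_{2,i},\dots,t_{d,i}$, and the coefficient of their product is nonzero. Given the earlier scalars, it is therefore nonzero with probability at least $(1-1/q)^{d-1}$. All $|I|$ values vanish with probability at most $q^{-c_d|I|}$. $\blacksquare$

Call record $i$ *good* if $\varphi$ vanishes on $\prod_jF_{j,i}^{a_j}$ whenever $\sum_ja_j\ge K$. By (4) and Lemma 4, the number of other records is at most

$$s_{\rm bad}=C_0\lambda^{-d}r,\qquad C_0=n_0(K+1)^d2^{Kd}/c_d. \tag{6}$$

For a good record $i$, choose a basis of each $V_j$ that contains a basis of every $F_{j,i}^a$. Let $a(e)\ge T$ be the largest $a$ with $e\in F_{j,i}^a$, and set

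$$\ell(e)=a(e)-T+1.$$

If $\varphi(e_1,\dots,e_d)\ne0$, then goodness gives $\sum_ja(e_j)\le K-1$, which is (2). The assignment is thus admissible, and conciseness gives $a(e)\le K-1$ for every $e$. Its cost $\mu^{(i)}$ satisfies

$$n_j\mu_j^{(i)}=\sum_{b=1}^{K-T}\frac{\dim F_{j,i}^{T+b-1}-\dim F_{j,i}^{T+b}}{b}. \tag{7}$$

**Step 5: Bounding the storage.** We adapt the converse for symmetrical multilevel diversity coding [12], [13]. Fix $j$ and a set $S_0\subseteq\mathcal P_j$ of size $T$. Put

$$Z_b=A_j\bmod U_j^{T+b},\qquad g_b=\dim U_j^{T+b-1}-\dim U_j^{T+b},\qquad\epsilon=2\lambda D_j+2.$$

For $1\le b\le K-T$, let $h_b$ be the average of $\frac1bH(\tilde A_{j,S}\mid\tilde A_{j,S_0},Z_{b-1})$ over the $b$-subsets $S$ of $\mathcal P_j\setminus S_0$. Set $h_{K-T+1}=0$. The storage constraint gives $h_1\le\mu_jD_j$.

By privacy, $H(Z_b\mid\tilde A_{j,S_0},Z_{b-1})=g_b$. Since $Z_b$ determines $Z_{b-1}$, the chain rule and (3), applied to $S\cup S_0$, yield

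$$H(\tilde A_{j,S}\mid\tilde A_{j,S_0},Z_{b-1})\ge g_b-\epsilon+H(\tilde A_{j,S}\mid\tilde A_{j,S_0},Z_b).$$

Han's inequality [14] states that, under any fixed conditioning, the average entropy per variable of a $b$-subset is non-increasing in $b$. Therefore $h_b\ge(g_b-\epsilon)/b+h_{b+1}$. Summing over $b$ and using (5) and (7), we obtain

$$\mu_jD_j\ge\sum_b\frac{g_b}{b}-K\epsilon\ge n_j\sum_{i\text{ good}}\mu_j^{(i)}-K\epsilon.$$

All costs are at most 1. Their average over the good records thus exceeds $\frac1s\sum_{i\text{ good}}\mu_j^{(i)}$ by at most $s_{\rm bad}/s$. We conclude that

$$\mu+\eta\mathbf 1\in\mathcal R_{K,T}(\varphi),\qquad\eta=2K\lambda+\frac{2K}{s}+\frac{C_0r}{\lambda^ds}, \tag{8}$$

provided $\eta<1$, which guarantees that a good record exists.

Taking $r$ from Lemma 3 and $\lambda=(\delta^{d-1}/s)^{1/(3d-1)}$ proves Remark 3. Appendix A reduces the general converse to prime fields, and shows there that we may take $r=o(s)$ whenever $\lambda$ is fixed and $\delta=o(s)$. Letting $s\to\infty$ and then $\lambda\to0$ in (8) completes the proof of Theorem 1, because the region is closed. $\blacksquare$

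### D. Optimality of a Single Level

We now prove Theorem 2. Giving every basis vector of $V_j$ the level $k_j$ shows that $K^*\le K_{\rm poly}$.

Suppose $\varphi$ is semistable, and consider an admissible assignment. Let $\bar\ell_j$ be its mean level on $\mathcal B_j$. Semistability, applied to the weights $\ell(e)-\bar\ell_j$, and (2) give

$$\sum_j(\bar\ell_j+T-1)\le K-1.$$

This inequality survives averaging over assignments. By convexity of $1/x$, coordinate $j$ of the averaged cost is at least the reciprocal of the averaged $\bar\ell_j$. Every $\mu\in\mathcal R_{K,T}(\varphi)$ therefore satisfies

$$K\ge\sum_j\Bigl(\frac1{\mu_j}+T-1\Bigr)+1.$$

Part 1 follows from Theorem 1.

Suppose instead that $\varphi$ is not semistable. After scaling, there are bases and weights of mean zero with $\sum_j\omega(e_j)\le-1$ on every nonzero tuple. There are finitely many patterns of nonzero tuples for given dimensions, so the weights can be bounded in terms of the dimensions. For small $\gamma>0$, set

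$$\ell(e)=\Bigl\lceil k\Bigl(1+\gamma\omega(e)+\frac{\gamma}{2d}\Bigr)\Bigr\rceil.$$

Each coordinate of the cost is at most $\frac1k\bigl(1-\frac\gamma{2d}+O(\gamma^2)\bigr)<\frac1k$. On every nonzero tuple, $\sum_j\ell(e_j)\le dk-\gamma k/2+d$. Hence $K^*\le(d-\gamma/2)k+dT+1$, which proves part 2. $\blacksquare$

## IV. Extension to Distributed Convolution

In the convolution problem of [1], the inputs are $a\in\mathbb F_q^{ms}$ and $b\in\mathbb F_q^{ns}$. Worker $w$ stores arbitrary functions $f_w(a),g_w(b)\in\mathbb F_q^s$ and returns $f_w(a)*g_w(b)$. The master wants $a*b$.

The optimum threshold $K^*_{\rm conv}$ is shown in [1] to lie between $\max\{m,n\}$ and $m+n-1$. These bounds agree when $\min\{m,n\}=1$, and the upper one is optimal for linear codes [3]. The download here is linear, so Theorem 1 does not apply, and non-linear codes turn out to be stronger.

**Theorem 3.** *Let $m,n\ge2$ and $N>\max\{m,n\}$. Over any finite field, and for all sufficiently large $s$,*

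$$K^*_{\rm conv}=\max\{m,n\}+1.$$

*Proof.* Assume $m\ge n$, and identify vectors with polynomials.

For the upper bound, let $h=\lceil ms/(m+1)\rceil$. Encode each input with a Reed–Solomon code of length $N$ and dimension $m+1$ over $\mathbb F_{q^h}$. There are at least $q^t/(2t)$ monic irreducible polynomials of degree $t$. For large $s$, we can therefore inject $\mathbb F_{q^h}$ into those of degree $s-1$, and also into those of degree $s-2$.

Use the first injection for the shares of $a$ and the second for the shares of $b$. Factoring a worker's answer reveals both of its shares. Any $m+1$ answers then determine $a$ and $b$.

For the lower bound, suppose a set $S$ of $m$ workers suffices. For a fixed $b\ne0$, the product $a*b$ determines $a$. Thus $a\mapsto(f_w(a))_{w\in S}$ is injective, and by counting it is a bijection onto $(\mathbb F_q^s)^m$.

Consequently, some $a\ne0$ has $f_w(a)=0$ for all but at most one $w\in S$. For this $a$, the answers take at most $q^s$ values as $b$ varies. But $a*b$ takes $q^{ns}>q^s$ values, a contradiction. $\blacksquare$

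*Remark 5.* This decoder reconstructs both inputs. Theorem 3 settles the information-theoretic question, but it does not reduce the master's computation.

## Appendix A: The Converse for All Sublinear Downloads

**Reduction to prime fields.** Regard $\varphi$ and the strategy as defined over the prime subfield. It suffices to show that every admissible assignment over that subfield gives one over $\mathbb F_q$ of no greater cost.

Let $G_j^b$ be the $\mathbb F_q$-span of the basis vectors of level at least $b$. Choose an $\mathbb F_q$-basis adapted to this chain, and give each vector the largest level $b$ for which it lies in $G_j^b$. Multilinearity shows that the new assignment is admissible. For each $b$, the fraction of basis vectors of level at least $b$ does not decrease, so the cost does not increase.

Assume from now on that $q$ is prime, and let $\chi(x)=e^{2\pi ix/q}$. The Balog–Szemerédi–Gowers theorem [15] and the polynomial Freiman–Ruzsa theorem [16, Theorem 1.1] together give the following statement.

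**Fact.** *There is $C_1=C_1(q)$ with this property. Suppose $Q\ge2$, and a nonempty set $Z\subseteq\mathbb F_q^D$ contains at least $|Z|^3/Q$ solutions of $z_1-z_2=z_3-z_4$. Then some subspace $W$ with $|W|\le|Z|$ has a coset containing at least $|Z|Q^{-C_1}$ points of $Z$.*

Let $X$ be spread in $L$, with $\dim L\le D$, and translate it so that $X\in L$. For $\xi\in L^*$, write $\hat X(\xi)=\mathbb E\chi(\xi(X))$. The next proof follows the spectral iteration of [17].

**Lemma 5.** *For $0<\varepsilon\le1/2$ and every integer $M\ge1$,*

$$\log\bigl|\{\xi:|\hat X(\xi)|\ge\varepsilon\}\bigr|\le\frac{2C_1+1}{\lambda}\Bigl(\frac DM+2^{M+1}\log\frac2\varepsilon\Bigr).$$

*Proof.* Set $\varepsilon_0=\varepsilon$, $\varepsilon_{t+1}=\varepsilon_t^2/2$ and $Z_t=\{\xi:|\hat X(\xi)|\ge\varepsilon_t\}$. These sets increase, contain 0, and have size at most $q^D$. Hence $|Z_{t+1}|\le q^{D/M}|Z_t|$ for some $t<M$.

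Aligning the phases of the $\hat X(\xi)$ and applying Cauchy–Schwarz gives

$$\varepsilon_t^2|Z_t|^2\le\sum_{\xi,\xi'\in Z_t}|\hat X(\xi-\xi')|.$$

At least $\varepsilon_{t+1}|Z_t|^2$ pairs therefore have their difference in $Z_{t+1}$. By Cauchy–Schwarz again, $Z_t$ satisfies the hypothesis of the Fact with $Q=q^{D/M}\varepsilon_M^{-2}$.

Let $\xi_0+W$ be the resulting coset, and let $X'$ be an independent copy of $X$. Orthogonality of characters and spreadness give

$$|W|Q^{-C_1-1}\le\sum_{\xi\in\xi_0+W}|\hat X(\xi)|^2\le|W|\Pr[X-X'\in W^\perp]\le|W|^{1-\lambda}.$$

Thus $|W|\le Q^{(C_1+1)/\lambda}$, and $|Z_0|\le|Z_t|\le Q^{C_1}|W|\le Q^{(2C_1+1)/\lambda}$. The lemma follows from $\varepsilon_M\ge(\varepsilon/2)^{2^M}$. $\blacksquare$

Return to the setting of Lemma 3, with each source conditioned on its cell. The most likely tuple of the $K$ answers has probability at least $q^{-K\delta}$, and $\Psi$ is constant on that event. The indicator of the event is a product of $d$ functions, the $j$th of which does not depend on source $j$.

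Apply Cauchy–Schwarz once in each source, as in [18]. This removes the $d$ functions and gives

$$\mathbb E\,\chi\bigl(\Psi(\Delta_1,\dots,\Delta_d)\bigr)\ge q^{-2^dK\delta}=:2\varepsilon.$$

Here $\Delta_j$ is the difference of two independent copies of the conditioned $A_j$, so it is spread in $L_j$.

Let $X$ be the conditioned $A_1$, translated into $L_1$, and put $\xi=\Psi(\cdot,\Delta_2,\dots,\Delta_d)|_{L_1}$. The left side equals $\mathbb E|\hat X(\xi)|^2$. With probability at least $\varepsilon$, therefore, $\xi$ lies in the set $Z_0$ of Lemma 5. Some single value of $\xi$ then has probability at least $\varepsilon/|Z_0|$.

By Lemma 2, every value of $\xi$ has probability at most $q^{-\lambda^{d-1}r'}$, where $r'$ is the analytic rank of $\Psi$ on $\prod_jL_j$. Combining this with Lemma 5 gives

$$r'\le C_2\lambda^{-d}\Bigl(\frac{n_1s}{M}+2^M\delta\Bigr),\qquad C_2=C_2(q,d,K).$$

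The bound is uniform over all cells. If $\delta=o(s)$, let $M\to\infty$ slowly enough that $2^M\delta=o(s)$. Then (8) holds with $r=o(s)$, as required. $\blacksquare$

## Appendix B: Examples

**Maps without zero divisors.** Products of scalars, outer products and convolutions are nonzero whenever all their arguments are nonzero. Choosing a vector of non-negative weight from each basis proves that they are semistable.

**Iterated matrix products.** Let $\varphi(M_1,\dots,M_d)=M_1\cdots M_d$, and take bases with weights of mean zero. Choose generic real numbers $u_j(x)$, and order the positions $(x,y)$ of $V_j$ by $u_{j-1}(x)-u_j(y)$.

Apply Gaussian elimination to each basis in order of decreasing weight, so that its vectors have distinct top nonzero positions. Each new vector is a combination of old vectors of at least the same weight. Give each position the weight of its vector.

A uniformly random index path $(x_0,\dots,x_d)$ meets a uniform position of each $V_j$. Some path therefore has total weight at least zero. All paths from $x_0$ to $x_d$ have the same total $u$-value, so only this path contributes to entry $(x_0,x_d)$ of the product of its $d$ vectors. That product is thus nonzero. Expanding it in the original bases proves semistability.

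**The map $x'yz+xy'z+xyz'$.** Let $T=0$, and let $a_j\le b_j$ be the two levels of source $j$ in any admissible assignment. Conciseness gives $b_j+\sum_{l\ne j}a_l\le K+2$ for each $j$. Hence $\sum_j(2a_j+b_j)\le3(K+2)$, and Cauchy–Schwarz gives

$$\frac13\sum_{j=1}^3\frac12\Bigl(\frac1{a_j}+\frac1{b_j}\Bigr)\ge\frac{3/2+\sqrt2}{K+2}.$$

By Theorem 1, storage $1/k$ requires $K\ge(\frac32+\sqrt2)k-2$.

Conversely, give the unprimed coordinates level $\lceil(1+1/\sqrt2)k/2\rceil$ and the primed coordinates level $\lceil(1+\sqrt2)k/2\rceil$. The storage is at most $1/k$, and the threshold is at most $(\frac32+\sqrt2)k+1$. This proves Remark 2.
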